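# Equal Shares Suffice: A Short Proof for Non-Clairvoyant KV-Cache Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Liu, Yang and Zhang proved that non-clairvoyant KV-cache scheduling, with arbitrary prompt and response lengths, admits a constant-competitive algorithm for total completion time. Their algorithm routes jobs among three specialized branches, and their analysis gives the ratio 996. We give a self-contained one-page proof with ratio 128. One rule handles all jobs: for $T=1,2,4,\dots$, divide the memory available in $T$ rounds equally among the unfinished jobs, and pack the resulting attempts greedily. The analysis consists of one packing lemma and one linear recurrence. Short variations give ratio 48, allow weights and online arrivals, and bound the makespan.

## 1. Introduction

### The problem

We use the model of [1], which goes back to Jaillet et al. [3]. There are $n$ jobs, all available at time 0, and an integer memory budget $M$. Job $i$ has a prompt length $s_i$ and a response length $o_i$. These are positive integers with $s_i+o_i\le M$.

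Time consists of rounds $[t,t+1)$ for $t=0,1,2,\dots$. In each round the scheduler runs a set of unfinished jobs.

- In the $u$-th round of an uninterrupted attempt, job $i$ occupies $s_i+u$ units of memory. It completes at the end of the $o_i$-th such round.
- The total memory occupied in a round may not exceed $M$.
- The scheduler may kill an attempt, which discards all its progress.

A *non-clairvoyant* scheduler knows the prompt lengths, but learns $o_i$ only when job $i$ completes. Let $\mathrm{ALG}$ be the sum of its completion times. Let $\mathrm{OPT}$ be the least sum achievable with all response lengths known in advance. The scheduler is *$c$-competitive* if $\mathrm{ALG}\le c\cdot\mathrm{OPT}$ on every instance.

### Previous results

Chen, Ye and Zhou [4] obtained the ratio $O(\log M)$ in a large-memory regime. For identical prompt lengths, Feng, Yang and Zhang [2] obtained 61.92, improving to 32 in the large-memory limit.

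Feng, Liu, Yang and Zhang [1, Theorem 1] proved the first constant bound for general instances, namely 996. To our knowledge, theirs is the only previous proof. They also obtained constant ratios for makespan and for online arrivals.

Their proof divides the jobs into large, prompt-heavy and response-heavy classes. It then uses:

- a rectangle scheduler, analyzed through a priority-queue invariant;
- a second scheduler, built on the staggered pipelines of [2];
- bounds for both schedulers that remain valid when jobs are deleted;
- a meta-scheduler that shares time among three branches and reroutes jobs as their classes are discovered.

### What is new

Our main contribution is a proof of the full theorem of [1] that needs neither the classes nor any of these four components.

**Theorem 1.** *There is a deterministic, polynomial-time, non-clairvoyant algorithm with $\mathrm{ALG}\le128\,\mathrm{OPT}$ on every instance.*

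Section 2 contains the algorithm and the entire proof. It relies on no outside result. The idea is to give every unfinished job the same amount of memory-time. A job that fails to finish is either long or needs more than its share. An optimal schedule cannot finish a long job early, and it has room to finish only a few of the others early.

Section 3 is not needed for Theorem 1. It uses the same subroutine to obtain the following.

**Theorem 2.** *Each of the following guarantees is achieved by a deterministic non-clairvoyant algorithm.*

- **(a)** *Ratio 48 for the weighted sum of completion times, with arbitrary known positive weights.*
- **(b)** *Ratio 128 for the weighted sum of completion times when jobs arrive online.*
- **(c)** *Ratio 192 for total completion time and, simultaneously, ratio 480 for makespan.*

Part (a) improves both 996 and the bound 61.92 for identical prompts. Weights are not treated for this problem in [1]. We do not claim that our constants are optimal.

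### Sources of the ingredients

The memory-time lower bound is from [2]. Doubling time horizons is a standard technique [7]. Appendix A of [1] combines it with bounding rectangles in a *clairvoyant* algorithm, which selects the jobs of smallest area at each horizon. We replace that selection by equal sharing, the principle behind round robin [8].

Geometrically growing restarts are analyzed in [9, 10] and used in [1, 2]. Our packing lemma is the one-resource list-scheduling bound of Garey and Graham [5]; see also [6] for this style of proof. The new elements are the cap rule (2) and its analysis by the recurrence (4).

## 2. Proof of Theorem 1

### Two facts about the optimum

Call $a_i=o_i(s_i+o_i)$ the *area* of job $i$. The completion times $C_i^*$ of any feasible schedule satisfy

$$
o_i\le C_i^*
\qquad\text{and}\qquad
\sum_{i:\,C_i^*\le t}a_i\le 2Mt\quad\text{for all }t\ge0. \tag{1}
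$$

Indeed, completing job $i$ takes $o_i$ rounds and consumes $\sum_{u=1}^{o_i}(s_i+u)\ge a_i/2$ units of memory-time. Only $Mt$ units are available by time $t$. Both facts remain true if the schedule may pause jobs, as the benchmark in [1] may.

### Greedy packing

Suppose each unfinished job $i$ has an integer *cap* $\tau_i$ with $0\le\tau_i\le M-s_i$. Jobs with cap 0 are skipped. Every other job requests one *reservation* of $s_i+\tau_i$ units of memory for $\tau_i$ consecutive rounds.

*Greedy packing* scans all waiting requests at the start of every round, in any order. It grants each request that fits in the memory not currently reserved. The job then runs from scratch, and is killed if it is unfinished when its reservation expires. A reservation is held for its full length even if the job completes early. The packing ends when no reservation is waiting or active.

This is a feasible schedule, because no job uses more memory than it has reserved.

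**Packing Lemma.** *Let $T>0$ be real. If every $\tau_i\le T$ and $\sum_i\tau_i(s_i+\tau_i)\le MT$, then greedy packing takes time at most $2T$.*

*Proof.* Measure time from the start of the packing, and let $\mu(t)$ be the memory reserved at real time $t$. Every request fits in an empty memory, so some reservation is active at every time before the end.

Suppose the packing lasts longer than $2T$. For $t\in[0,T)$, take a reservation that is active at time $t+T$, say that of job $i$. Its length is at most $T$, so it began after time $t$. It was therefore refused in the round containing $t$. Hence

$$
\mu(t)+\mu(t+T)\ \ge\ \mu(t)+s_i+\tau_i\ >\ M .
$$

Integrating over $t\in[0,T)$ gives $\sum_i\tau_i(s_i+\tau_i)\ge\int_0^{2T}\mu(t)\,dt>MT$, a contradiction. ∎

### The algorithm

A *pass with horizon $T$* works as follows. Let $m$ be the number of unfinished jobs. Give each of them the largest integer cap $\tau_i\ge0$ such that

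$$
s_i+\tau_i\le M,\qquad \tau_i\le T,\qquad \tau_i(s_i+\tau_i)\le \frac{MT}{m}, \tag{2}
$$

and run greedy packing. Computing the caps requires no response lengths.

> **Algorithm.** For $k=0,1,2,\dots$, until all jobs are complete, run a pass with horizon $2^k$.

By the Packing Lemma, a pass with horizon $T$ takes time at most $2T$.

Say that a job *survives* a pass if it is still unfinished afterwards. In that case $o_i>\tau_i$, so the value $o_i$ violates one of the constraints in (2). It satisfies the first one. Thus

$$
\text{every survivor has}\quad o_i>T\quad\text{or}\quad a_i>MT/m. \tag{3}
$$

Since $o_i\le M$ and $a_i\le M^2$, no job survives once $T\ge nM$. So there are $O(\log (nM))$ passes. Caps can be found by binary search, and a scan is needed only when a pass starts or a reservation expires. The computation is therefore polynomial in $n$ and $\log M$.

### The analysis

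Let $C_i^*$ be the completion times of an optimal schedule. Let $n_k$ be the number of jobs unfinished at the start of pass $k$, with $n_k=0$ after termination. Put $S=\sum_{k\ge0}2^kn_k$, which is a finite sum. Pass $k$ lasts at most $2^{k+1}$ rounds and contributes to the completion times of only $n_k$ jobs, so

$$
\mathrm{ALG}\le 2S.
$$

We claim that for every $k\ge0$,

$$
n_{k+1}\ \le\ \frac{n_k}{4}+\#\{i: C_i^*>2^k/8\}. \tag{4}
$$

This is trivial if $n_k=0$. Otherwise put $T=2^k$, and let $X$ be the set of survivors of pass $k$ that have $C_i^*\le T/8$. Each $i\in X$ has $o_i\le C_i^*\le T$, so (3) gives $a_i>MT/n_k$. By (1),

$$
|X|\cdot\frac{MT}{n_k}\ \le\ \sum_{i\in X}a_i\ \le\ \frac{MT}{4}.
$$

Thus $|X|\le n_k/4$. Every other survivor has $C_i^*>T/8$, which proves (4).

Now multiply (4) by $2^{k+1}$ and sum over $k\ge0$. Since $n_0=n$,

$$
S-n\ \le\ \frac S2+\sum_{i=1}^n\ \sum_{k\ge0:\ 2^k<8C_i^*}2^{k+1}
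\ \le\ \frac S2+\sum_{i=1}^n\,(32C_i^*-2).
$$

The last step uses $2+4+\dots+2^{K+1}=4\cdot2^K-2$. Rearranging gives $S\le64\,\mathrm{OPT}$, and so $\mathrm{ALG}\le128\,\mathrm{OPT}$. This proves Theorem 1. ∎

**Remark.** Proposition 1 of [1] shows that no fixed priority order on job types has a constant ratio, which motivates the three classes used there. Rule (2) is not such an order, and it addresses both of their obstructions. The bound on length keeps a long narrow job from blocking short wide jobs. The bound on area keeps a few wide jobs from blocking many narrow ones.

## 3. Extensions: proof of Theorem 2

For parts (a) and (b), job $i$ has a weight $w_i>0$, and $\mathrm{ALG}$ and $\mathrm{OPT}=\sum_iw_iC_i^*$ denote weighted sums.

A *weighted pass* replaces the share $MT/m$ in (2) by $MTw_i/W$, where $W$ is the total weight of the jobs in the pass. The shares still sum to $MT$. So the pass still takes time at most $2T$, and

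$$
\text{every survivor has}\quad o_i>T\quad\text{or}\quad a_i>MTw_i/W. \tag{5}
$$

### (a) Ratio 48

We double the shares instead of the horizon. This is the analogue, for area, of the single-machine scaling rule of [9]. We analyze it by counting pairs of jobs, as is usual for such rules.

Scale the weights so that $\max_i w_i=1$. For $k=0,1,2,\dots$, let $W_k$ be the total weight of the unfinished jobs, and run a weighted pass with horizon

$$
T_k=2^kW_k/M.
$$

The share of job $i$ is then $2^kw_i$. By (5), no job survives once $2^k\min_iw_i\ge M^2$. In pass 0 all shares are at most 1, so all caps are 0. Hence each job $i$ completes in some pass $k_i\ge1$. Write $b_i=2^{k_i}$.

Apply (5) to pass $k_i-1$, and use $W_{k_i-1}\ge W_{k_i}$. This shows that the job set $J$ can be partitioned into sets $A$ and $L$ with

$$
w_ib_i<2a_i\quad(i\in A),\qquad\qquad b_iW_{k_i}<2Mo_i\quad(i\in L). \tag{6}
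$$

For $Y\subseteq J$, define

$$
Q(Y)=\sum_{k\ge0}2^k\Big(\sum_{i\in Y:\,k_i\ge k}w_i\Big)^2 .
$$

Then $\mathrm{ALG}\le\sum_k2T_kW_k=2Q(J)/M$. Expanding the square and summing over $k$ gives

$$
Q(Y)\le2\sum_{i,j\in Y}w_iw_j\min(b_i,b_j),
$$

where the sum is over ordered pairs.

In $A$, charge each pair to the job that the optimum completes later, breaking ties arbitrarily. By (6) and (1),

$$
Q(A)\le4\sum_{i\in A}w_i\sum_{j\in A:\,C_j^*\le C_i^*}w_jb_j
\le 8\sum_{i\in A}w_i\sum_{j:\,C_j^*\le C_i^*}a_j
\le16M\sum_{i\in A}w_iC_i^* .
$$

In $L$, charge each pair to the job with the smaller value of $b$. Since $\sum_{j:\,b_j\ge b_i}w_j=W_{k_i}$, (6) and (1) give

$$
Q(L)\le4\sum_{i\in L}w_ib_iW_{k_i}\le8M\sum_{i\in L}w_iC_i^* .
$$

Finally, $(x+y)^2\le\frac32x^2+3y^2$ for all real $x,y$, because the difference is $\frac12(x-2y)^2$. Applying this for each $k$ gives

$$
Q(J)\le\tfrac32Q(A)+3Q(L)\le24M\cdot\mathrm{OPT}.
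$$

Hence $\mathrm{ALG}\le48\,\mathrm{OPT}$. ∎

### (b) Online arrivals

Now job $i$, its prompt length and its weight are revealed at an integer time $r_i\ge0$. Neither the algorithm nor the optimum may run it earlier.

Start pass $k$ at time exactly $2^{k+1}-2$. It is a weighted pass with horizon $2^k$ on the unfinished jobs that have arrived by then. It ends by the start of pass $k+1$, and we idle for any remaining time.

Let $W_k$ be the total weight of all jobs unfinished at the start of pass $k$, *including those that have not arrived*. This quantity is used only in the analysis. Every job in the pass gets a share of at least $M2^kw_i/W_k$. In particular, $W_k=0$ for all large $k$.

Let $X$ be the set of jobs that are unfinished after pass $k$ and have $C_i^*\le2^k/8$. Each $i\in X$ has $r_i\le C_i^*-1\le2^{k+1}-2$, so it took part in the pass. It also has $o_i\le2^k$, so (5) gives $a_i>M2^kw_i/W_k$. By (1), the total weight of $X$ is at most $W_k/4$. Therefore

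$$
W_{k+1}\le\frac{W_k}{4}+\sum_{i:\,C_i^*>2^k/8}w_i .
$$

Put $S=\sum_k2^kW_k$. Summing as in Section 2 gives $S-W_0\le S/2+32\,\mathrm{OPT}-2W_0$. Hence $\mathrm{ALG}\le2S\le128\,\mathrm{OPT}$. ∎

### (c) Makespan

Return to unweighted jobs available at time 0. Let $D$ be the optimal makespan, that is, the least time in which all jobs can be completed. By (1), every $o_i\le D$ and $\sum_ia_i\le2MD$.

A *sweep* has steps $h=1,2,4,\dots$. Step $h$ runs greedy packing on the unfinished jobs with caps $\tau_i=\min(h,M-s_i)$. Let $R_h=\sum_i\tau_i(s_i+\tau_i)$ be the memory-time reserved in this step. By the Packing Lemma with $T=h+R_h/M$, the step takes time at most $2h+2R_h/M$.

Job $i$ takes part in step $h$ only if $h<2o_i$. These values of $h$ sum to less than $4o_i$, and each satisfies $s_i+h\le2(s_i+o_i)$. So job $i$ contributes at most $8a_i$ to $\sum_hR_h$. A sweep therefore completes any subset of the jobs within time

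$$
8\max_io_i+\frac{16}{M}\sum_ia_i\ \le\ 40D .
$$

Modify the algorithm of Section 2 as follows. After pass $k$, run a fresh sweep for at most $2^k$ rounds, then kill all attempts and cancel all reservations. Pass $k$ and its sweep together last at most $3\cdot2^k$ rounds.

Every job counted by $n_{k+1}$ still survived pass $k$, so (4) still holds. The total completion time is thus at most $3S\le192\,\mathrm{OPT}$.

For the first $k$ with $2^k\ge40D$, the sweep completes all remaining jobs. Since $2^k<80D$, the makespan is less than $6\cdot2^k<480D$. ∎
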